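\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Two balls and constant curvature]{Neumann spectrum: two balls maximize the third eigenvalue only in constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In euclidean space, real hyperbolic space and the sphere, the third Neumann eigenvalue of a set of given volume is known to be largest for two equal balls. We show that this fails in the complex, quaternionic and octonionic hyperbolic spaces, for every volume, and in the corresponding projective spaces. In the hyperbolic spaces the two-ball bound does hold after an explicit correction. Both results come from the folding method, which we extend to spaces without mirrors and for which we prove a converse.
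\end{abstract}

\maketitle

\section{\bf Introduction}

Which property of space makes two equal balls extremal for the third Neumann eigenvalue? For the second eigenvalue in a noncompact space, isotropy is enough to make one ball extremal. The known proofs for the third eigenvalue use something more, namely reflection in a mirror. This paper shows that isotropy alone does not suffice.

Throughout, $X$ is either euclidean space or a simply connected rank one symmetric space, of real dimension $m \geq 2$. The spaces of constant curvature are $\R^m$, the unit sphere, and real hyperbolic space with curvature $-1$. For these we put $\nu=0$. The others are the hyperbolic and projective spaces of dimension at least $2$ over $\K=\mathbb{C},\mathbb{H},\mathbb{O}$, scaled so that the absolute value of the sectional curvature ranges over $[1,4]$. For these we put $\nu=1,3,7$ respectively. A radius $R>0$ is called \emph{admissible} if $X$ is noncompact, or if $X$ is compact and $R<\pi/4$.

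For a bounded open set $\Omega \subset X$ with Lipschitz boundary, the Neumann problem
\[
\begin{split}
\Delta u + \mu u & = 0 \quad \text{in $\Omega$,} \\
\partial_n u & = 0 \quad \text{on $\partial \Omega$,}
\end{split}
\]
has eigenvalues $0=\mu_1(\Omega) \leq \mu_2(\Omega) \leq \mu_3(\Omega) \leq \cdots$. A disjoint union of $k$ copies of a geodesic ball $B$ has $\mu_{k+1}$ equal to $\mu_2(B)$.

Two sharp bounds are known. In every noncompact $X$,
\begin{equation} \label{eq:oneball}
\mu_2(\Omega) \leq \mu_2(B) \qquad \text{when $|\Omega|=|B|$,}
\end{equation}
by Weinberger \cite{W} and Aithal and Santhanam \cite{AS}. In every $X$ of constant curvature,
\begin{equation} \label{eq:twoball}
\mu_3(\Omega) \leq \mu_2(B) \qquad \text{when $|\Omega|=2|B|$,}
\end{equation}
by Bucur and Henrot \cite{BH} in euclidean space, Freitas and Laugesen \cite{FL} in hyperbolic space, and Bucur, Martinet and Nahon \cite{BMN} on the sphere. These results leave open whether \eqref{eq:twoball} extends, as \eqref{eq:oneball} does, to the remaining rank one spaces. It extends to none of them.

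\begin{theorem}[Two balls are not maximal] \label{thm:main}
Suppose $X$ does not have constant curvature, and let $B \subset X$ be a ball of admissible radius. Then a bounded connected Lipschitz domain $\Omega \subset X$ exists with $|\Omega|=2|B|$ and
\[
\mu_3(\Omega) > \mu_2(B) = \mu_3(B \sqcup B) .
\]
\end{theorem}

The domain consists of two almost touching, slightly deformed balls, joined by finitely many thin slanted walls. It can be taken as close in measure as we please to a pair of touching balls. In the hyperbolic spaces the theorem applies to every volume, however small or large.

The next result limits how badly \eqref{eq:twoball} can fail.

\begin{theorem}[Two balls are nearly maximal] \label{thm:upper}
Let $B$ be a ball in complex, quaternionic or octonionic hyperbolic space. Every bounded Lipschitz open set with $|\Omega|=2|B|$ satisfies
\[
\mu_3(\Omega) \leq \min \left\{ \mu_2(B)+\nu , \ \frac{m-1}{m-1-\nu} \, \mu_2(B) \right\} .
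\]
\end{theorem}

The ratio of this bound to $\mu_2(B)$ tends to $1$ as the volume tends to $0$, and also as the dimension tends to infinity. Theorem~\ref{thm:main} says that some correction is always needed.

The proof of Theorem~\ref{thm:main} also deals with three or more balls, whatever the curvature.

\begin{theorem}[Three balls are never maximal] \label{thm:three}
Let $B \subset X$ be a ball of admissible radius. Suppose $k=3$, or else $k \geq 3$ and $X$ is noncompact. Then a bounded connected Lipschitz domain exists with $|\Omega|=k|B|$ and $\mu_{k+1}(\Omega) > \mu_2(B)$.
\end{theorem}

For three balls in $\R^m$ this is a recent theorem of Ji \cite[Theorem 1.2]{Ji}. Combining the results gives a complete list of the cases in which equal balls are extremal.

\begin{corollary}[When equal balls are maximal] \label{cor:list}
Let $X$ be noncompact, let $B \subset X$ be a ball, and let $k \geq 1$. The disjoint union of $k$ copies of $B$ maximizes $\mu_{k+1}$ among bounded Lipschitz open sets of the same volume if and only if $k=1$, or $k=2$ and $X$ has constant curvature. When the curvature is not constant, no disconnected set maximizes $\mu_3$.
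\end{corollary}

Several questions remain. We do not determine the supremum of $\mu_3$ in nonconstant curvature, or decide whether a domain attains it. The proof of Theorem~\ref{thm:main} gives no estimate on the size of the gain. In the compact spaces, radii $R \geq \pi/4$ are not treated.

\subsection*{What is new here?}
Our starting point is the method of Girouard and Laugesen \cite{GL} for the third Robin eigenvalue. They fold the domain across a mirror, compose the fold with a vector-valued eigenfunction of the disk, and use a winding number to select a mirror for which both orthogonality conditions hold. A rank one space of nonconstant curvature has no reflection in a hypersurface, and so the fold is not available there. We respond in two ways.

First, we fold only a totally geodesic $\K$-line, which does have mirrors, and carry the normal directions along. Lemma~\ref{le:fold} shows that the extra energy is small and explicit. This gives Theorem~\ref{thm:upper}.

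Second, we run the method backwards. If a union of touching balls is maximal, then convex separation produces a vector-valued eigenfunction on it. Testing with slanted walls shows that this function must agree with a fold \emph{to second order} at each point of contact (Proposition~\ref{pr:converse}). For two balls, agreement to first order can always be arranged. The second order obstruction is the difference between the connection of a geodesic sphere and that of the round sphere, and it vanishes only in constant curvature.

Several ingredients are borrowed. The two-center trial functions and their comparison with two balls follow Bucur and Henrot \cite{BH}, and the parameters are arranged as by Freitas and Laugesen \cite{FL}. Lemma~\ref{le:parity} is a version of the degree arguments of Petrides \cite{Pe} and Karpukhin and Stern \cite{KS}. Convex separation at a multiple extremal eigenvalue goes back to Nadirashvili \cite{N96}. Thin attachments have been studied by Arrieta \cite{Ar} and Jimbo and Kosugi \cite{JK}, and aligning layers with a gradient field is familiar in optimal design \cite{Al}. The incompatibility of three reflections around a triangle, which we use for Theorem~\ref{thm:three}, also underlies Ji's euclidean construction \cite{Ji}.

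\subsection*{Literature on maximizing Neumann eigenvalues}
Szeg\H{o} \cite{Sz} proved \eqref{eq:oneball} for simply connected plane domains, before Weinberger's general argument. In rank one spaces, Meng \cite{Me} has recently obtained sharp reciprocal sum inequalities with the ball as extremal.

Folding was introduced by Nadirashvili \cite{N02} on the $2$-sphere, and was used by Girouard, Nadirashvili and Polterovich \cite{GNP} to prove \eqref{eq:twoball} for simply connected plane domains. Recent applications include surfaces with an upper curvature bound, by Liu, Long and Zou \cite{LLZ}, weighted Neumann and Steklov problems, by Vinokurov \cite{V}, and the torus, by Pigazzini \cite{Pi}. In each of these works the fold is taken in a space that has reflections.

For $\mu_4$ in the plane, the computations of Antunes and Freitas \cite{AF} and Bucur, Martinet and Oudet \cite{BMO} indicated that three disks are not optimal, as Ji has now confirmed.

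\subsection*{Plan of the paper}
Sections~\ref{sec:polar} and \ref{sec:ball} describe geodesic balls and their eigenfunctions. The fold is built in Section~\ref{sec:fold}, orthogonality is arranged in Section~\ref{sec:trial}, and Theorem~\ref{thm:upper} follows in Section~\ref{sec:upper}. The converse to folding occupies Section~\ref{sec:walls}, which is independent of the three sections before it. Sections~\ref{sec:lower} and \ref{sec:cor} deduce the other results. The appendix contains the perturbation estimate for thin walls.

\subsection*{Notation}
For $p \in X$ we write $r_p(P)=\dist(p,P)$, and $\omega_p(P) \in T_pX$ for the unit vector at $p$ pointing toward $P$. For a unit vector $e$, the map $\rho_e(a)=a-2\la a,e \ra e$ is the linear reflection that reverses $e$. For a vector-valued function $U$, the quantity $|\nabla U|^2$ is summed over the components.

\section{\bf Polar coordinates and touching balls} \label{sec:polar}

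\subsection*{Polar coordinates}
Put $\kappa=-1,0,1$ and $s(r)=\sinh r, r, \sin r$ according as $X$ is hyperbolic, euclidean or compact, and let $c=s'$. We use the following standard facts; see \cite{AS} and \cite[Chapter 3]{Be}.
\begin{enumerate}
\item[(G1)] Each unit vector $e \in T_pX$ gives an orthogonal splitting $T_pX=\R e \oplus V_e \oplus H_e$, with $\dim V_e=\nu$ and $\dim H_e=m-1-\nu \geq 1$, which is parallel along the geodesic in direction $e$. The Jacobi operator of $e$ equals $4\kappa$ on $V_e$ and $\kappa$ on $H_e$.
\item[(G2)] The space $L_e=\R e \oplus V_e$ is called the line through $e$. The unit spheres of the lines are the fibers of the Hopf fibration of $\Sp^{m-1}$, a Riemannian submersion with totally geodesic fibers.
\item[(G3)] The submanifold $\exp_p L_e$ is totally geodesic, and has constant curvature $4\kappa$ if $\nu>0$. Any nonzero $v \in H_e$ spans with $e$ the tangent plane of a totally geodesic surface of curvature $\kappa$.
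\item[(G4)] The isometries fixing $p$ act transitively on the unit sphere of $T_pX$, and include the geodesic symmetry at $p$.
\end{enumerate}
By (G1) the metric in polar coordinates $(r,\omega)$ is
\begin{equation} \label{eq:metric}
dr^2 + s^2 \, |d\omega|_H^2 + s^2c^2 \, |d\omega|_V^2 ,
\end{equation}
with volume density $J=s^{m-1}c^\nu$. Let $\alpha=s^{-2}$ and $\beta=(sc)^{-2}$. For $a \in T_pX$ with components $a_H \in H_\omega$ and $a_V \in V_\omega$, we have
\[
|\nabla \la a,\omega \ra|^2 = \alpha |a_H|^2 + \beta |a_V|^2 .
\]
Summing over an orthonormal basis gives $|\nabla \omega|^2=\Lambda(r)$, where
\begin{equation} \label{eq:Lambda}
\Lambda = (m-1-\nu)\alpha+\nu\beta = \frac{m-1}{s^2} + \frac{\kappa \nu}{c^2} = -\left( \frac{J'}{J} \right)' .
\end{equation}
On the range of admissible radii, $\Lambda$ is strictly decreasing and $\beta \leq 2\alpha$.

\subsection*{Touching balls}
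Let $B_1,B_2$ be balls of admissible radius $R$ whose centers are a distance $2R$ apart. They touch at a single point $o$, and their centers are
\[
p_1=\exp_o(-Re) , \qquad p_2=\exp_o(Re) ,
\]
for a unit vector $e$. Identify the tangent spaces along the geodesic from $p_1$ to $p_2$ by parallel transport, so that $\omega_i=\omega_{p_i}$ takes values in $T_oX$. We use the normal coordinates $(y,z) \mapsto \exp_o(y+ze)$, where $y \in e^\perp$ and $z \in \R$. Define linear maps of $e^\perp=H_e \oplus V_e$ by
\[
D = \frac{1}{s} \oplus \frac{1}{sc} , \qquad S = \frac{s'}{s} \oplus \frac{(sc)'}{sc} ,
\]
evaluated at $R$. Both are positive definite, and $\tr D^2=\Lambda(R)$.

\begin{lemma}[Mismatch at a contact point] \label{le:contact}
Near $o$ the spheres $\partial B_1$ and $\partial B_2$ are graphs
\[
z=-\tfrac12 \la Sy,y \ra+O(|y|^3) \qquad \text{and} \qquad z=\tfrac12 \la Sy,y \ra+O(|y|^3) .
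\]
At the points of these respective graphs lying over $y$,
\begin{equation} \label{eq:expansion}
\begin{split}
\omega_1 & = \left( 1-\tfrac12 |Dy|^2 \right) e + Dy + N(y) + O(|y|^3) , \\
\rho_e \omega_2 & = \left( 1-\tfrac12 |Dy|^2 \right) e + Dy - N(y) + O(|y|^3) ,
\end{split}
\end{equation}
where $N : e^\perp \to e^\perp$ is a homogeneous quadratic map. Further, $N \equiv 0$ if and only if $X$ has constant curvature.
\end{lemma}

\begin{proof}
By \eqref{eq:metric}, the Hessian of $r_{p_1}$ at $o$ is $S$ on $e^\perp$, which gives the first graph, and the differential of $\omega_1$ on $e^\perp$ is $D$. Define $N$ to be the quadratic Taylor term of the $e^\perp$-component of $\omega_1$ along the graph. The $e$-component is then determined by $|\omega_1|=1$.

The geodesic symmetry at $o$ is $(y,z) \mapsto (-y,-z)$. It exchanges the balls, and takes each parallel field along the axis to its negative. Hence $\omega_2(y,z)=-\omega_1(-y,-z)$, and the statements about $B_2$ follow.

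Identify $\partial B_1$ with $\Sp^{m-1}$ by means of $\omega_1$. It then carries two metrics, the induced one and the round one. In the coordinate $y$ the induced metric is euclidean up to $O(|y|^2)$, so its Christoffel symbols vanish at $o$. The same is true of the round metric in the coordinate given by the $e^\perp$-component of $\omega_1$. The transition between the two coordinates is $y \mapsto Dy+N(y)+O(|y|^3)$. Thus $N \equiv 0$ exactly when the two Levi-Civita connections agree at $o$. By (G4), they then agree everywhere.

In constant curvature the two metrics are proportional and the connections do agree. Otherwise $m-1 \geq 3$, and the holonomy group $SO(m-1)$ of the round sphere acts irreducibly. A metric that is parallel for the round connection is therefore a multiple of the round metric. The induced metric is not such a multiple, by \eqref{eq:metric}, because $H_e$ and $V_e$ are both nontrivial and $c(R) \neq 1$. So $N \not\equiv 0$.
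\end{proof}

\section{\bf The Neumann problem on a ball} \label{sec:ball}

Fix an admissible radius $R$, and write $\mu=\mu_2(B)$ from now on. The eigenfunctions below are those used by Aithal and Santhanam \cite{AS}. We include a proof because we need to know that there are no others.

\begin{proposition}[Second eigenspace of the ball] \label{pr:ball}
The eigenspace of $\mu$ consists of the functions $g(r)\la a,\omega \ra$ with $a \in T_pX$, where $p$ is the center of $B$, $g>0$ on $(0,R]$, and $g(R)=1$. The eigenvalue satisfies
\begin{equation} \label{eq:radial}
\mu = \min_f \frac{\int_0^R \left( (f')^2+\Lambda f^2 \right) J \, dr}{\int_0^R f^2 J \, dr} > \Lambda(R) .
\end{equation}
\end{proposition}

\begin{proof}
The Laplacian along the Hopf fibers commutes with the round Laplacian \cite{BB}, and so we may separate variables using their joint eigenfunctions. Take one that is a spherical harmonic of degree $\ell$, with fiber eigenvalue $b$. It restricts to a polynomial of degree at most $\ell$ on each fiber, so that either $b=0$ or $\nu \leq b \leq \ell(\ell+\nu-1)$. The associated radial quotient has the form in \eqref{eq:radial}, with $\Lambda$ replaced by
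\[
\alpha \big( \ell(\ell+m-2)-b \big) + \beta b .
\]
For $\ell=1$ this potential equals $\Lambda$. For $\ell \geq 2$ it is strictly larger: it is at least $\ell(m-1-\nu)\alpha+\nu\beta$ if $b \neq 0$, and at least $2m\alpha$ if $b=0$.

The minimum in \eqref{eq:radial} is attained only by multiples of a function $g$ that is positive on $(0,R]$ and satisfies
\[
(Jg')'=J(\Lambda-\lambda)g , \qquad g'(R)=0 ,
\]
where $\lambda$ denotes the minimum. If $f$ is a nonconstant radial Neumann eigenfunction, then by \eqref{eq:Lambda} its derivative $f'$ solves the same differential equation with $\lambda$ replaced by the eigenvalue of $f$. Since $f'(R)=0$, that eigenvalue is the quotient of $f'$, and $f'$ is not a multiple of $g$. So the eigenvalue exceeds $\lambda$. Hence $\mu=\lambda$ and the eigenspace is as claimed.

Integrating the equation for $g$ gives $\int_0^R (\Lambda-\mu) g J \, dr=0$. As $\Lambda$ is strictly decreasing, $\mu>\Lambda(R)$.
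\end{proof}

At the boundary point in direction $\omega$, the eigenfunction $\varphi=g\la a,\omega \ra$ has
\[
|\nabla \varphi|^2-\mu \varphi^2 = q_\omega(a) := \alpha |a_H|^2+\beta |a_V|^2-\mu \la a,\omega \ra^2 ,
\]
with $\alpha$ and $\beta$ evaluated at $R$. We identify quadratic forms with symmetric matrices. Then $\tr q_\omega=\Lambda(R)-\mu$.

\begin{lemma} \label{le:scalar}
If $K$ is a symmetric matrix and $\tr (Kq_\omega)$ is constant for $\omega$ in a nonempty open subset of $\Sp^{m-1}$, then $K$ is a multiple of the identity.
\end{lemma}

\begin{proof}
Writing $\Pi_\omega$ for the orthogonal projection onto $L_\omega$, we have
\[
\tr(Kq_\omega) = \alpha \tr K - (\alpha-\beta) \tr (K\Pi_\omega) - (\beta+\mu) \la K\omega,\omega \ra .
\]
This function is real analytic, and so it is constant on the whole sphere. The first two terms are constant on each Hopf fiber, and hence so is $\la K\omega,\omega \ra$. Therefore $\tr(K\Pi_\omega)=(\nu+1)\la K\omega,\omega \ra$, and
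\[
\big( (\nu+1)\alpha+\mu-\nu\beta \big) \la K\omega,\omega \ra
\]
is constant. The coefficient is positive, since $\mu>\Lambda(R) \geq \nu\beta$.
\end{proof}

For Theorem~\ref{thm:upper} we need a slightly larger potential. Suppose $X$ is hyperbolic, and let
\[
\Lambda_*(r) = \frac{m-1}{\sinh^2 r} = \Lambda(r) + \frac{\nu}{\cosh^2 r} .
\]
Let $\mu_*$ be the minimum in \eqref{eq:radial} with $\Lambda_*$ in place of $\Lambda$. Let $g_*$ be the positive minimizer with $g_*(R)=1$, extended to equal $1$ for $r>R$. It satisfies $g_*(r)=O(r)$ at the origin. Since $\Lambda_* \leq \Lambda+\nu$ and $(m-1-\nu)\Lambda_* \leq (m-1)\Lambda$, we have
\begin{equation} \label{eq:mustar}
\mu_* \leq \min \left\{ \mu+\nu , \ \frac{m-1}{m-1-\nu} \, \mu \right\} .
\end{equation}

\begin{lemma} \label{le:monotone}
The function $g_*$ is nondecreasing. The function
\[
F=(g_*')^2+(\Lambda_*-\mu_*)g_*^2
\]
is nonincreasing on $(0,\infty)$, and $\int_B F(r) \, dV=0$.
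\end{lemma}

\begin{proof}
The integral vanishes by definition of $\mu_*$. The function $Jg_*'$ vanishes at $0$ and $R$, and its derivative $J(\Lambda_*-\mu_*)g_*$ changes sign once, from positive to negative. Hence $g_*' \geq 0$. On $(0,R)$, the differential equation and the bound $J'/J \geq (m-1)c/s$ give
\[
\begin{split}
F' & = -2\frac{J'}{J}(g_*')^2 + 4(\Lambda_*-\mu_*)g_*g_*' + \Lambda_*' g_*^2 \\
& \leq -\frac{2(m-1)}{s} \left( c \, (g_*')^2 - 2 g_*' \frac{g_*}{s} + c \, \frac{g_*^2}{s^2} \right) \leq 0 ,
\end{split}
\]
because $c \geq 1$. For $r \geq R$ we have $F=\Lambda_*-\mu_*$, which decreases.
\end{proof}

\section{\bf Folding without a mirror} \label{sec:fold}

In this section and the next two, $X$ is hyperbolic over $\mathbb{C}$, $\mathbb{H}$ or $\mathbb{O}$.

Fix a point $o$ and a unit vector $e \in T_oX$. Call the geodesic through $o$ in direction $e$ the \emph{axis}, and identify the tangent spaces along it by parallel transport. The submanifold $Y=\exp_o L_e$ contains the axis and has constant curvature. Write $\pi(P)$ for the point of $Y$ nearest to $P$, and $d(P)=\dist(P,Y)$.

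For $p$ on the axis and $P \notin Y$, decompose
\[
\omega_p = f_p + b_p v_p , \qquad f_p \in L_e , \quad v_p \in H_e , \quad |v_p|=1 , \quad b_p>0 .
\]
By (G3), the right triangle with vertices $p,\pi(P),P$ lies in a totally geodesic plane of curvature $-1$. Plane hyperbolic trigonometry therefore gives
\begin{equation} \label{eq:trig}
\begin{gathered}
\cosh r_p = \cosh (r_p \circ \pi) \cosh d , \qquad b_p = \frac{\sinh d}{\sinh r_p} , \\
f_p = \frac{\tanh (r_p \circ \pi)}{\tanh r_p} \, \omega_p \circ \pi .
\end{gathered}
\end{equation}

Now take $t \geq 0$ and centers $p_1=\exp_o(-te)$ and $p_2=\exp_o(te)$. Divide $X$ into two sides,
\[
X_1 = \exp_o \{ a : \la a,e \ra \leq 0 \} , \qquad X_2 = \exp_o \{ a : \la a,e \ra \geq 0 \} .
\]
By \eqref{eq:trig} with $p=o$, the points $P$ and $\pi(P)$ lie on the same side. The first formula in \eqref{eq:trig} then shows that
\[
r := \min(r_{p_1},r_{p_2}) = r_{p_i} \qquad \text{on $X_i$.}
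\]
Choose one more point $q$ on the axis, and define the \emph{folded direction field}
\[
\Theta = \Theta_{o,e,t,q} =
\begin{cases}
f_{p_1}+b_{p_1} v_q & \text{on $X_1$,} \\
\rho_e f_{p_2}+b_{p_2} v_q & \text{on $X_2$.}
\end{cases}
\]
On $Y$ the terms involving $v_q$ are interpreted as $0$. The point of the definition is that both sides use the same normal direction $v_q$. Note that $\Theta=\omega_{p_1}$ on $X_1$ if $q=p_1$. Reversing $e$ exchanges the sides and the centers, and so
\begin{equation} \label{eq:swap}
\Theta_{o,-e,t,q} = \rho_e \Theta_{o,e,t,q} .
\end{equation}

\begin{lemma}[Energy of the fold] \label{le:fold}
The map $\Theta$ is locally Lipschitz on $X \setminus \{ p_1,p_2 \}$, with $|\Theta|=1$ and $|\nabla \Theta|^2 \leq \Lambda_*(r)$ almost everywhere.
\end{lemma}

\begin{proof}
The space $Y$ has an isometric reflection that fixes $Y \cap X_1 \cap X_2$ and exchanges $p_1$ with $p_2$. Its differential along the axis is $\rho_e$. So \eqref{eq:trig} gives $f_{p_1}=\rho_e f_{p_2}$ and $b_{p_1}=b_{p_2}$ on $X_1 \cap X_2$. Thus $\Theta$ is continuous away from the centers. It is smooth off the submanifolds $Y$ and $X_1 \cap X_2$, and so it is enough to prove the gradient bound there.

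For any $p$ on the axis, $v_p$ is the normalized projection of $\omega_p$ onto $H_e$. As a map on the round sphere, it has energy density $(m-2-\nu)/b_p^2$. The Hopf fibers are equidistant by (G2), and $b_p$ is the sine of the distance to the fiber through $e$. So $b_p$ is constant on each fiber, and $v_p$ restricts there to a linear isometric embedding. The fiber directions thus contribute $\nu$ to the round energy density. From \eqref{eq:metric} and \eqref{eq:trig},
\[
|\nabla v_p|^2 = \alpha(r_p) \left( \frac{m-2-\nu}{b_p^2}-\nu \right) + \nu \beta(r_p) = \frac{m-2-\nu}{\sinh^2 d} - \frac{\nu}{\cosh^2 r_p} .
\]
The first term on the right does not depend on $p$. Hence
\[
\begin{split}
|\nabla (f_p+b_pv_q)|^2 & = |\nabla \omega_p|^2 + b_p^2 \left( |\nabla v_q|^2-|\nabla v_p|^2 \right) \\
& = \Lambda(r_p) + \nu b_p^2 \left( \frac{1}{\cosh^2 r_p}-\frac{1}{\cosh^2 r_q} \right) \leq \Lambda_*(r_p) .
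\end{split}
\]
Apply this estimate with $p=p_i$ on $X_i$.
\end{proof}

\section{\bf Trial functions and orthogonality} \label{sec:trial}

Our trial functions are the Lipschitz maps
\[
\Psi = g_*(r) \, \Theta_{o,e,t,q} : X \to T_oX .
\]
The parameters will be chosen by a degree argument.

\subsection*{A parity lemma}
Fix $\varrho>0$, and let $Z=\{ (w,e) \in \R^m \times \Sp^{m-1} : |w| \leq \varrho \}$. Call a continuous map $G=(G_1,G_2) : Z \to \R^m \times \R^m$ \emph{regular} if $G$ has no zeros and $G_1 \neq 0$ on $\partial Z$. In that case $G/|G| : Z \to \Sp^{2m-1}$ sends $\partial Z$ to the complement of the connected set $\{ 0 \} \times \Sp^{m-1}$. Let $\deg G$ be its mod $2$ degree at any point of that set. This degree is invariant under homotopy through regular maps.

\begin{lemma} \label{le:parity}
Suppose $G$ is regular and $G_i(\rho_e w,-e)=\rho_e G_i(w,e)$ for $i=1,2$. Suppose also that $G_1(w,e)$ is never a nonnegative multiple of $w$ when $|w|=\varrho$. Then $\deg G=1$.
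\end{lemma}

\begin{proof}
The regular map $(w,e) \mapsto (-w,e)$ has the same symmetry, and its degree is $1$. Join it to $G$ by the straight line homotopy. The first component of the homotopy does not vanish on $\partial Z \times [0,1]$.

The involution $(w,e) \mapsto (\rho_e w,-e)$ has no fixed points. So the homotopy descends to a section of a vector bundle of rank $2m$ over the $2m$-dimensional quotient of $Z \times [0,1]$. Perturb the section in the interior so that its zeros are nondegenerate. Lifted back to $Z \times [0,1]$, the zeros come in pairs. The degrees at the two ends of the homotopy differ by the number of zeros, mod $2$, and so they are equal.
\end{proof}

\subsection*{Choosing the fold}
Let $\Omega$ be a bounded Lipschitz open set. Take its first Neumann eigenfunction to be constant, and let $u_2$ be the second.

\begin{proposition}[Orthogonality] \label{pr:orth}
The parameters $o,e,t,q$ can be chosen so that
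\[
\int_\Omega \Psi \, dV = 0 \qquad \text{and} \qquad \int_\Omega \Psi u_2 \, dV = 0 .
\]
\end{proposition}

\begin{proof}
Step 1 --- The family.
Let $\gamma$ be a primitive of $g_*$. Since $g_*$ is positive and nondecreasing and $X$ is negatively curved, the function $p \mapsto \int_\Omega \gamma(r_p) \, dV$ is proper and strictly convex. Its gradient is $-\int_\Omega g_*(r_p)\omega_p \, dV$. So this integral vanishes for exactly one point $p$, which we call $O$.

Write $\R^m=T_OX$. For $x \in \R^m$, identify the tangent space at $o=\exp_O x$ with $\R^m$ by parallel transport from $O$. Then $\exp_o^{-1}O=-x$. Given $\tau \geq 0$, $w \in \R^m$ and $e \in \Sp^{m-1}$, define
\begin{gather*}
x = w+(\tau-\la w,e \ra)e , \qquad o=\exp_O x , \\
t=\max(\tau-\la w,e \ra,0) , \qquad q=\exp_o \big( -\min(\tau,1) \, te \big) .
\end{gather*}
With these parameters, put
\[
G^\tau(w,e) = \frac{1}{|\Omega|} \left( \int_\Omega \Psi \, dV , \ \int_\Omega \Psi u_2 \, dV \right) .
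\]
This is continuous in $(\tau,w,e)$ by dominated convergence. Assume, for a contradiction, that it never vanishes.

\smallskip
Step 2 --- Regularity.
Choose $\varrho_0$ so that $\Omega$ lies in the ball of radius $\varrho_0$ about $O$. Then choose $\varrho>\varrho_0+R$ with $\varrho_0\sqrt{m-1}<\sinh(\varrho-\varrho_0)$. If both centers are at distance at least $\varrho$ from $O$, then Lemma~\ref{le:fold} gives
\begin{equation} \label{eq:far}
|\Psi(O)|=1 \qquad \text{and} \qquad |G_1^\tau-\Psi(O)|<1 .
\end{equation}

When $t=0$ we have $\la \Theta,e \ra=-|\la \omega_o,e \ra|$, so that
\begin{equation} \label{eq:tzero}
\la G_1^\tau,e \ra<0 .
\end{equation}
When $t>0$ we use that $\exp_o^{-1}$ does not increase distances, finding
\begin{equation} \label{eq:centers}
\dist(O,p_1) \geq |x-te|=|w| , \qquad \dist(O,p_2) \geq |x+te| \geq \max(|w|,\tau) .
\end{equation}
In either case $G_1^\tau \neq 0$ when $|w|=\varrho$. Thus every $G^\tau$ is regular on $Z$, and $\deg G^\tau$ is independent of $\tau$.

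\smallskip
Step 3 --- The degree is $1$ when $\tau=0$.
Here $q=o$, and $x$ and $t$ are unchanged when $(w,e)$ is replaced by $(\rho_e w,-e)$. So \eqref{eq:swap} gives the symmetry required in Lemma~\ref{le:parity}.

Let $|w|=\varrho$. If $t=0$ then $\la w,e \ra \geq 0$, and \eqref{eq:tzero} shows that $G_1^0$ is not a nonnegative multiple of $w$. Suppose $t>0$, so that $w=x-te$. Since $x \perp e$, we have $O \in X_1$ and may write $x=x_V+x_H$ with $x_V \in V_e$ and $x_H \in H_e$. By \eqref{eq:trig}, $\exp_o^{-1}\pi(O)$ is a nonnegative multiple of $-x_V$. The direction from $p_1$ to $\pi(O)$ is therefore a nonnegative combination of $e$ and $-x_V$, and so is $f_{p_1}(O)$. Also $b_{p_1}v_o$ at $O$ is a nonnegative multiple of $-x_H$. Hence $\la \Psi(O),w \ra \leq 0$. By \eqref{eq:far}, $G_1^0$ is again not a nonnegative multiple of $w$. Lemma~\ref{le:parity} gives $\deg G^0=1$.

\smallskip
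Step 4 --- The degree is $0$ when $\tau=\varrho+2\varrho_0+1$.
Here $t>0$ and $q=p_1$. Suppose $G_1^\tau(w,e)=0$. By \eqref{eq:centers} we have $\dist(O,p_2) \geq \tau$, and so \eqref{eq:far} forces $\dist(O,p_1)<\varrho$. Then $\Omega \subset X_1$, and $\Psi=g_*(r_{p_1})\omega_{p_1}$ on $\Omega$. The choice of $O$ in Step~1 now implies $p_1=O$. In particular the axis passes through $O$, the two parallel transports cancel, and
\[
G_2^\tau(w,e) = \frac{1}{|\Omega|} \int_\Omega g_*(r_O) \omega_O \, u_2 \, dV .
\]
This vector does not depend on $(w,e)$. So $G^\tau/|G^\tau|$ takes at most one value in $\{ 0 \} \times \Sp^{m-1}$, and $\deg G^\tau=0$. That contradicts Step~3.
\end{proof}

\section{\bf Proof of Theorem~\ref{thm:upper}} \label{sec:upper}

Take $\Psi$ from Proposition~\ref{pr:orth}. Each of its components is orthogonal to the first two eigenfunctions of $\Omega$, and so $\mu_3(\Omega) \int_\Omega |\Psi|^2 \, dV \leq \int_\Omega |\nabla \Psi|^2 \, dV$. Lemma~\ref{le:fold} gives $|\nabla \Psi|^2-\mu_*|\Psi|^2 \leq F(r)$, so that
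\[
\big( \mu_3(\Omega)-\mu_* \big) \int_\Omega |\Psi|^2 \, dV \leq \int_\Omega F(r) \, dV .
\]
By Lemma~\ref{le:monotone}, $F(r)-F(R)$ is nonnegative on the balls of radius $R$ about $p_1$ and $p_2$, and nonpositive elsewhere. Since $r=r_{p_i}$ on $X_i$,
\[
\int_\Omega \big( F(r)-F(R) \big) \, dV \leq 2 \int_B \big( F-F(R) \big) \, dV = -2|B| F(R) .
\]
As $|\Omega|=2|B|$, we get $\int_\Omega F(r) \, dV \leq 0$. Hence $\mu_3(\Omega) \leq \mu_*$, and \eqref{eq:mustar} finishes the proof.

\section{\bf Walls, and a converse to folding} \label{sec:walls}

We return to a general $X$. Let $B_1,\dots,B_k$ be disjoint open balls of admissible radius $R$, with centers $p_1,\dots,p_k$. They touch at finitely many \emph{contact points}, each lying on exactly two of the spheres. When discussing a particular contact point, we number its two balls $1$ and $2$ and use the notation and identifications of Lemma~\ref{le:contact}.

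Say that the balls \emph{can be folded together} if there are linear isometric embeddings $I_i$ of the spaces $T_{p_i}X$ into a common euclidean space such that, at every contact point,
\begin{equation} \label{eq:foldable}
I_2=I_1\rho_e \qquad \text{and} \qquad N \equiv 0 .
\end{equation}
By \eqref{eq:expansion}, the condition says that the boundary maps $I_1\omega_1$ and $I_2\omega_2$ agree to second order there. The goal of the section is the following.

\begin{proposition}[Converse to folding] \label{pr:converse}
Suppose the closed balls have connected union, and that the balls cannot be folded together. Then a bounded connected Lipschitz domain exists with $|\Omega|=k|B|$ and $\mu_{k+1}(\Omega)>\mu$.
\end{proposition}

The $\mu$-eigenspace of the disjoint union of the balls is parameterized by
\[
E=T_{p_1}X \oplus \dots \oplus T_{p_k}X .
\]
The vector $a=(a_1,\dots,a_k)$ corresponds to the function $\varphi_a$ that equals $g(r_{p_i}) \la a_i,\omega_{p_i} \ra$ on $B_i$. We consider two kinds of perturbation. Each comes with a quadratic form $M$ on $E$ and a rate of change of volume $v$.

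\subsection*{Moving the boundary}
For a smooth function $\psi$ on the disjoint union of the spheres, thought of as a normal velocity, let
\[
M_\psi(a) = \sum_i \int_{\partial B_i} \psi \, q_\omega(a_i) \, dA , \qquad v_\psi = \sum_i \int_{\partial B_i} \psi \, dA .
\]

\subsection*{Adding a wall}
At a contact point, choose unit vectors $\xi,\eta \in e^\perp$, a slope $\theta \in \R$, and a small $\e>0$. Replace $(y,z)$ with coordinates $(\tau,x,z)$ defined by
\begin{equation} \label{eq:wallcoords}
y = \e\xi + (\tau+\theta z)\eta + x , \qquad \tau \in \R , \quad x \in \{ e,\eta \}^\perp .
\end{equation}
By Lemma~\ref{le:contact} and the implicit function theorem, the spheres $\partial B_1$ and $\partial B_2$ are smooth graphs $z=z_-(\tau,x)$ and $z=z_+(\tau,x)$ for $|x| \leq \e^{3/2}$ and $|\tau| \leq \e^2$. Uniformly in that range,
\begin{equation} \label{eq:gap}
z_\pm = \pm \frac{h}{2} \big( 1+O(\e^{1/2}) \big) , \qquad \text{where } h=\e^2 \la S\xi,\xi \ra .
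\end{equation}
Here and below, constants may depend on $\theta$. For fixed $\tau$, let
\[
W(\tau) = \{ |x|<\e^{3/2} , \ z_-<z<z_+ \} .
\]
This piece of hypersurface crosses the gap between the balls with slope $\theta$. Its two \emph{ends} $z=z_\pm$ lie on the spheres, and their union is denoted $\Gamma(\tau)$. We call $W=W(0)$ a \emph{wall}. It is much wider than the gap, and much smaller than its distance from the contact point. When $m=2$ the variable $x$ is absent and the wall is a segment.

Write the Riemannian volume as $dV=d\sigma \, d\tau$, where $d\sigma=(1+O(\e^2)) \, dx \, dz$. The induced metric on $W(\tau)$ is
\begin{equation} \label{eq:wallmetric}
|dx|^2+(1+\theta^2) \, dz^2
\end{equation}
up to a relative error $O(\e^2)$. Denoting its gradient by $\nabla_W$, we define
\[
Q_{W(\tau)}(u) = \int_{W(\tau)} \left( |\nabla_W u|^2-\mu |u|^2 \right) d\sigma .
\]
Along each segment in the $z$-direction, Cauchy--Schwarz gives
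\begin{equation} \label{eq:segment}
|u(x,z)-u(x,z_-)|^2 \leq (z_+-z_-) \int_{z_-}^{z_+} |\partial_z u|^2 \, dz .
\end{equation}
The segments are short by \eqref{eq:gap}. So if $\e$ is small enough, as we always assume, then
\begin{equation} \label{eq:coercive}
Q_{W(\tau)}(u) \geq C^{-1} \lVert u \rVert_{H^1(W(\tau))}^2 - C \lVert u \rVert_{L^2(\Gamma(\tau))}^2 ,
\end{equation}
where $C$ depends on the wall but not on $\tau$. Consequently
\[
M_W(a) = \min \{ Q_W(u) : u \in H^1(W) , \ u=\varphi_a \text{ on } \Gamma(0) \}
\]
is attained, and is a quadratic form on $E$. Let $v_W=\sigma(W)$.

The next proposition says that these forms do control the eigenvalue to first order. It is proved in the appendix.

\begin{proposition}[Building the domain] \label{pr:build}
Take finitely many walls $W_l$ with disjoint closures, at least one at each contact point, and numbers $t_l>0$. Let $\psi$ vanish near the ends of these walls and be negative at every contact point, on both spheres. Suppose the closed balls have connected union, and that
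\[
M=M_\psi+\sum_l t_l M_{W_l} \ \text{ is positive definite,} \qquad v_\psi+\sum_l t_l v_{W_l}=0 .
\]
Then a bounded connected Lipschitz domain exists with $|\Omega|=k|B|$ and $\mu_{k+1}(\Omega)>\mu$.
\end{proposition}

\subsection*{Walls detect the mismatch}
Choose small neighborhoods of the contact points whose closures are disjoint, meet no third closed ball, and do not cover any of the spheres. At each contact point, take a countable dense set of triples $(\xi,\eta,\theta)$ and list it so that every triple occurs infinitely often. Assign to the terms of the list values of $\e$ that decrease to $0$ fast enough for the resulting walls to lie in the chosen neighborhood and have disjoint closures. This is possible since a wall lies in the region $\e/2<|y|<2\e$ when $\e$ is small. Call the collection of all these walls $\mathcal{W}$.

\begin{lemma} \label{le:detect}
Let $I_i : T_{p_i}X \to E$ be linear isometric embeddings. Suppose every $W \in \mathcal{W}$ carries a map $U \in H^1(W;E)$ that equals $I_i \omega_{p_i}$ on each end lying in $\partial B_i$, and satisfies
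\begin{equation} \label{eq:nogain}
Q_W(U) \leq \big( \Lambda(R)-\mu \big) \, \sigma(W) .
\end{equation}
Then \eqref{eq:foldable} holds at every contact point.
\end{lemma}

\begin{proof}
Fix a contact point and one of its triples $(\xi,\eta,\theta)$. Let $\e \to 0$ through the walls that belong to this triple, and write $\avg$ for the mean over $W$.

\smallskip
Step 1 --- Energy bound.
Since $|U|=1$ on the ends, \eqref{eq:segment} gives $\avg |U|^2 \leq 2+Ch^2 \avg |\nabla_W U|^2$. Then \eqref{eq:nogain} shows that $\avg |\nabla_W U|^2$ stays bounded. Using \eqref{eq:segment} again,
\begin{equation} \label{eq:close}
\avg |U-U(x,z_-)|^2 = O(\e^4) , \qquad \avg |U(x,z_+)-U(x,z_-)|^2 = O(\e^4) .
\end{equation}
In particular $\avg |U|^2 \to 1$, and so \eqref{eq:nogain} and \eqref{eq:wallmetric} yield
\begin{equation} \label{eq:limsup}
\limsup_{\e \to 0} \ \avg \left( |\nabla_x U|^2+\frac{|\partial_z U|^2}{1+\theta^2} \right) \leq \Lambda(R) .
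\end{equation}

\smallskip
Step 2 --- Agreement to first order.
On the wall we have $y=\e\xi+O(\e^{3/2})$. So by \eqref{eq:expansion},
\[
U(x,z_+)-U(x,z_-) = (I_2\rho_e-I_1)(e+\e D\xi)+O(\e^{3/2}) .
\]
Comparing with \eqref{eq:close}, we see that $I_2\rho_e-I_1$ annihilates $e$ and $D\xi$. The vectors $\xi$ are dense in the unit sphere of $e^\perp$ and $D$ is invertible. Hence $I_2=I_1\rho_e$.

\smallskip
Step 3 --- Energy across the gap.
By \eqref{eq:wallcoords}, the values of $y$ at the two ends of a $z$-segment differ by $\theta(z_+-z_-)\eta$. Step~2 together with \eqref{eq:expansion} and \eqref{eq:gap} now gives, uniformly in $x$,
\[
U(x,z_+)-U(x,z_-) = h \, I_1 ( j+\theta D\eta )+O(\e^{5/2}) , \qquad \text{where } j=-\frac{2N(\xi)}{\la S\xi,\xi \ra} \in e^\perp .
\]
It follows from \eqref{eq:segment} that
\begin{equation} \label{eq:across}
\liminf_{\e \to 0} \ \avg |\partial_z U|^2 \geq |j+\theta D\eta|^2 .
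\end{equation}

\smallskip
Step 4 --- Energy along the gap.
We claim
\begin{equation} \label{eq:along}
\liminf_{\e \to 0} \ \avg |\nabla_x U|^2 \geq \Lambda(R)-|D\eta|^2 .
\end{equation}
Both sides vanish when $m=2$. For $m \geq 3$, fix $0<\lambda<1$ and define a map on the unit ball of $\{ e,\eta \}^\perp$ by
\[
\widehat{U}(x) = \frac{1}{\e^{3/2} \lambda h} \int_{-\lambda h/2}^{\lambda h/2} \left( U(\e^{3/2}x,z)-U_0 \right) dz ,
\]
where $U_0$ is the value of $I_1\omega_1$ at the point of $\partial B_1$ over $\e\xi$. The interval of integration lies inside the wall when $\e$ is small, by \eqref{eq:gap}. Formula \eqref{eq:expansion} gives $U(\e^{3/2}x,z_-)-U_0=\e^{3/2}I_1Dx+O(\e^2)$. So by \eqref{eq:close}, $\widehat{U}$ converges in $L^2$ to the linear map $x \mapsto I_1Dx$, whose energy density is $\tr D^2-|D\eta|^2$. Jensen's inequality shows that $\avg |\nabla_x U|^2$ is at least $\lambda+o(1)$ times the mean of $|\nabla \widehat{U}|^2$. Lower semicontinuity of the Dirichlet integral, followed by letting $\lambda \to 1$, proves \eqref{eq:along}.

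\smallskip
Step 5 --- Agreement to second order.
Inequalities \eqref{eq:limsup}, \eqref{eq:across} and \eqref{eq:along} combine to give $|j+\theta D\eta|^2 \leq (1+\theta^2)|D\eta|^2$, that is,
\[
|j|^2+2\theta \la j,D\eta \ra \leq |D\eta|^2 .
\]
By density and continuity, this holds for all $\xi,\eta,\theta$. Letting $\theta \to \pm\infty$ shows that $\la j,D\eta \ra=0$ for all $\eta$. Since $j \in e^\perp$ and $D$ is invertible, $j=0$. Thus $N(\xi)=0$ for every $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:converse}]
Call $\psi$ \emph{free} if it vanishes on the chosen neighborhoods of the contact points. Fix a free $\psi_0$ with $v_{\psi_0}=1$. Let $\mathcal{C}$ be the convex cone generated by the pairs $(M_\psi,v_\psi)$ with $\psi$ free and the pairs $(M_W,v_W)$ with $W \in \mathcal{W}$.

\smallskip
\textbf{Case 1.} Suppose $(M,0) \in \mathcal{C}$ for some positive definite $M$. The pair is a finite combination of generators. Add to it a small positive multiple of one wall from $\mathcal{W}$ at each contact point. Next add a small velocity that is negative at the contact points and vanishes near the finitely many walls now in use. Finally restore $v=0$ with a small multiple of $\psi_0$. The form remains positive definite, and Proposition~\ref{pr:build} provides the domain.

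\smallskip
\textbf{Case 2.} Suppose there is no such $M$. We show that the balls can be folded together, so that this case does not occur.

The convex cone $\{ M : (M,0) \in \mathcal{C} \}$ is disjoint from the open cone of positive definite forms. Separating the two cones gives a nonzero positive semidefinite matrix $K$ on $E$ such that $\tr(KM) \leq 0$ whenever $(M,0) \in \mathcal{C}$. Put $\lambda=\tr(KM_{\psi_0})$. If $(M,v) \in \mathcal{C}$ then $(M-vM_{\psi_0},0) \in \mathcal{C}$, and so
\begin{equation} \label{eq:separation}
\tr(KM) \leq \lambda v \qquad \text{for all $(M,v) \in \mathcal{C}$.}
\end{equation}

Let $K_i$ be the diagonal block of $K$ on $T_{p_i}X$. Applying \eqref{eq:separation} to $\pm\psi$ for all free $\psi$, we find that $\tr(K_iq_\omega)=\lambda$ on an open subset of each sphere. Lemma~\ref{le:scalar} shows that $K_i$ is a multiple of the identity. The multiple is $\lambda/(\Lambda(R)-\mu)$ for every $i$, and it is positive because $\tr K>0$. After rescaling $K$, each $K_i$ is the identity and $\lambda=\Lambda(R)-\mu$.

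Let $I=K^{1/2}$. Its restriction $I_i$ to $T_{p_i}X$ is an isometric embedding into $E$. Take an orthonormal basis $\{ e_n \}$ of $E$, so that
\[
\tr(KM_W)=\sum_n M_W(Ie_n) , \qquad \varphi_{Ie_n}=\la e_n,I_i\omega_{p_i} \ra \ \text{ on $\partial B_i$.}
\]
For $W \in \mathcal{W}$, let $U$ be the map whose $n$th component is the minimizer for $M_W(Ie_n)$. It has the end values required in Lemma~\ref{le:detect}, and $Q_W(U)=\tr(KM_W)$. So \eqref{eq:separation} gives \eqref{eq:nogain}, and the lemma shows that the balls can be folded together.
\end{proof}

\section{\bf Proofs of Theorems~\ref{thm:main} and \ref{thm:three}} \label{sec:lower}

For Theorem~\ref{thm:main}, take two touching balls of radius $R$. Since $X$ does not have constant curvature, Lemma~\ref{le:contact} gives $N \not\equiv 0$. Thus the balls cannot be folded together, and Proposition~\ref{pr:converse} applies with $k=2$.

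For Theorem~\ref{thm:three}, choose $p_1,p_2,p_3$ to be the vertices of an equilateral triangle of side $2R$ in a totally geodesic surface of curvature $\kappa$. The sides are minimizing in $X$ because $R$ is admissible, and so the three balls touch in pairs. If $k>3$, bring in further balls one at a time from far away, stopping each at its first contact.

Suppose these balls could be folded together. For distinct $i,j \in \{ 1,2,3 \}$, let $\rho_{ij} : T_{p_j}X \to T_{p_i}X$ be parallel transport along the side of the triangle, composed with the reflection that reverses the direction of that side. Condition \eqref{eq:foldable} says $I_j=I_i\rho_{ij}$, and so
\[
I_1=I_1 \, \rho_{12} \, \rho_{23} \, \rho_{31} .
\]
As $I_1$ is injective, $\rho_{12}\rho_{23}\rho_{31}$ is the identity. But $X$ is orientable, being simply connected, and each of the three factors reverses orientation. This contradiction shows that Proposition~\ref{pr:converse} applies.

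\section{\bf Proof of Corollary~\ref{cor:list}} \label{sec:cor}

The balls are maximal in the cases listed, by \eqref{eq:oneball} and \eqref{eq:twoball}. They are not maximal in any other case, by Theorems~\ref{thm:main} and \ref{thm:three}.

For the last statement, note that $\mu_2$ of a ball decreases as the radius increases. Indeed, extending $g$ by the constant $1$ gives a trial function for \eqref{eq:radial} on a longer interval, and its quotient is less than $\mu$ because $\Lambda(r)<\mu$ for $r \geq R$.

Let $\Omega$ be disconnected, with $|\Omega|=2|B|$. If it has three or more components then $\mu_3(\Omega)=0$. If it has two, then the larger component $\Omega'$ has volume at least $|B|$, and so
\[
\mu_3(\Omega) \leq \mu_2(\Omega') \leq \mu_2(B)
\]
by \eqref{eq:oneball}. In either case the domain from Theorem~\ref{thm:main} has a larger third eigenvalue.

\appendix
\section{\bf Neumann spectrum --- thin walls}

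We prove Proposition~\ref{pr:build}. The first task is to bound the energy on a wall when the end values are only close to those of an eigenfunction.

\begin{lemma} \label{le:wall}
Given a wall $W$ and $\zeta>0$, there are $\tau_0>0$ and $C>0$ such that
\[
Q_{W(\tau)}(u) \geq M_W(a)-\zeta |a|^2-C \lVert u-\varphi_a \rVert_{L^2(\Gamma(\tau))}^2
\]
for all $|\tau| \leq \tau_0$, $a \in E$ and $u \in H^1(W(\tau))$.
\end{lemma}

\begin{proof}
Identify $W(\tau)$ with $W$ by an affine change of $z$ on each segment. The coefficients of the form, and the end values of $\varphi_a$, then depend smoothly on $\tau$.

Suppose the inequality fails for sequences $\tau_n \to 0$, $C_n \to \infty$, $a_n$ and $u_n$. By \eqref{eq:coercive} the quantity $|a_n|^2+\lVert u_n \rVert_{L^2(\Gamma)}^2$ is nonzero, and we normalize it to equal $1$. Then \eqref{eq:coercive} shows that $u_n$ is bounded in $H^1(W)$, and that $u_n-\varphi_{a_n} \to 0$ in $L^2(\Gamma)$. Pass to a subsequence with $a_n \to a$ and $u_n \rightharpoonup u$. Compactness of the trace gives $u=\varphi_a$ on $\Gamma$, and the normalization gives $a \neq 0$. By weak lower semicontinuity and the compact imbedding into $L^2(W)$, we get $Q_W(u) \leq M_W(a)-\zeta|a|^2$. This contradicts the definition of $M_W$.
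\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:build}]
Step 1 --- The domain.
Fix $\psi_0$ with $v_{\psi_0}=1$, vanishing near the walls and the contact points. For small $\delta>0$ and $\lambda \in \R$, put $\widetilde{\psi}=\psi+\lambda\psi_0$ and
\[
B_i^\delta = \{ r_{p_i}<R+\delta\widetilde{\psi}(\omega_{p_i}) \} , \qquad T_l^\delta = \bigcup_{0<\tau<t_l\delta} W_l(\tau) .
\]
The sets $B_i^\delta$ have disjoint closures, because $\widetilde{\psi}<0$ near the contact points. Near the walls they coincide with the original balls.

Let $\Omega$ be the interior of the union of the closures of all the $B_i^\delta$ and $T_l^\delta$. It is connected, since there is a wall at each contact point. It is Lipschitz, since in the coordinates \eqref{eq:wallcoords} each $T_l^\delta$ is a cylinder in the $z$-direction over a convex base, cut off by two smooth graphs. Its volume is $k|B|+\delta\lambda+O(\delta^2)$, uniformly for $|\lambda| \leq 1$. So we can choose $\lambda=O(\delta)$ to make $|\Omega|=k|B|$.

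For a set $A$, write $Q_A(u)=\int_A (|\nabla u|^2-\mu u^2) \, dV$. We will show that $Q_\Omega$ is coercive on a subspace of codimension $k$.

\smallskip
Step 2 --- The balls.
Map $B_i$ onto $B_i^\delta$ by $(r,\omega) \mapsto (r+\delta\chi(r)\widetilde{\psi}(\omega),\omega)$, where the smooth function $\chi$ equals $0$ near $0$ and $1$ near $R$. This map is the identity near the ends of the walls. For $u \in C^\infty(\overline{\Omega})$, let $\widetilde{u}$ be the pullback of $u$ to the disjoint union $\mathcal{B}$ of the balls. Expanding the pulled back metric in $\delta$ gives
\[
\sum_i Q_{B_i^\delta}(u) = Q_{\mathcal{B}}(\widetilde{u})+\delta \dot{Q}(\widetilde{u})+O(\delta^2) \lVert \widetilde{u} \rVert^2 ,
\]
where $\lVert \cdot \rVert$ is the norm of $H^1(\mathcal{B})$ and $\dot{Q}$ is a bounded quadratic form. Differentiating the integral over the moving domain gives Hadamard's formula
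\[
\dot{Q}(\varphi_a) = M_\psi(a)-2Q_{\mathcal{B}}(\varphi_a,\chi\psi \, \partial_r \varphi_a) = M_\psi(a) .
\]
The bilinear term vanishes because $\varphi_a$ is a Neumann eigenfunction with eigenvalue $\mu$.

Impose the $k$ conditions $\int_{B_i} \widetilde{u} \, dV=0$. By Proposition~\ref{pr:ball} we may write $\widetilde{u}=\varphi_a+w$, where $w$ is orthogonal to all eigenfunctions of $\mathcal{B}$ with eigenvalue at most $\mu$. Then $Q_{\mathcal{B}}(\widetilde{u})=Q_{\mathcal{B}}(w) \geq 3c_0 \lVert w \rVert^2$ for a constant $c_0>0$. Absorbing the cross terms, we obtain for small $\delta$ that
\begin{equation} \label{eq:ballsbound}
\sum_i Q_{B_i^\delta}(u) \geq \delta M_\psi(a)+2c_0 \lVert w \rVert^2-C\delta^2|a|^2 .
\end{equation}

\smallskip
Step 3 --- The walls.
On the ends of the walls, $u-\varphi_a=w$. Use $|\nabla u| \geq |\nabla_W u|$ and integrate Lemma~\ref{le:wall} over $0<\tau<t_l\delta$. The result is
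\[
Q_{T_l^\delta}(u) \geq t_l\delta \left( M_{W_l}(a)-\zeta|a|^2 \right)-C \int_{A_l} w^2 \, dA ,
\]
where $A_l$ is the union of the ends, a subset of the spheres having area $O(\delta)$. The trace maps $H^1(\mathcal{B})$ boundedly into $L^p(\partial \mathcal{B})$ for some $p>2$. By H\"older's inequality,
\begin{equation} \label{eq:wallsbound}
Q_{T_l^\delta}(u) \geq t_l\delta \left( M_{W_l}(a)-\zeta|a|^2 \right)-C\delta^{1-2/p} \lVert w \rVert^2 .
\end{equation}
Here $C$ depends on $\zeta$ but not on $\delta$.

\smallskip
Step 4 --- Conclusion.
By hypothesis, $M(a) \geq 3c_1|a|^2$ for some $c_1>0$. Fix $\zeta$ with $\zeta\sum_l t_l \leq c_1$, and then fix $\delta$ small. Adding \eqref{eq:ballsbound} and \eqref{eq:wallsbound} gives
\[
Q_\Omega(u) \geq c_1\delta|a|^2+c_0 \lVert w \rVert^2 \geq c_2 \lVert \widetilde{u} \rVert^2
\]
with $c_2>0$. On the other hand, integrating \eqref{eq:coercive} in $\tau$ shows that
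\[
Q_\Omega(u) \geq C^{-1} \int_\Omega u^2 \, dV-C \lVert \widetilde{u} \rVert^2 .
\]
A convex combination of the last two inequalities yields $Q_\Omega(u) \geq c_3 \int_\Omega u^2 \, dV$ with $c_3>0$. By density, this holds for every $u \in H^1(\Omega)$ that satisfies the $k$ linear conditions. The max-min principle now gives $\mu_{k+1}(\Omega) \geq \mu+c_3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~R. Aithal and G.~Santhanam.
Sharp upper bound for the first non-zero Neumann eigenvalue for bounded domains in rank-1 symmetric spaces.
{\em Trans. Amer. Math. Soc.}, 348:3955--3965, 1996.

\bibitem{Al}
G.~Allaire.
{\em Shape Optimization by the Homogenization Method}.
Springer, New York, 2002.

\bibitem{AF}
P.~R.~S. Antunes and P.~Freitas.
Numerical optimization of low eigenvalues of the Dirichlet and Neumann Laplacians.
{\em J. Optim. Theory Appl.}, 154:235--257, 2012.

\bibitem{Ar}
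J.~M. Arrieta.
Rates of eigenvalues on a dumbbell domain. Simple eigenvalue case.
{\em Trans. Amer. Math. Soc.}, 347:3503--3531, 1995.

\bibitem{BB}
L.~B\'erard-Bergery and J.-P. Bourguignon.
Laplacians and Riemannian submersions with totally geodesic fibres.
{\em Illinois J. Math.}, 26:181--200, 1982.

\bibitem{Be}
A.~L. Besse.
{\em Manifolds all of whose Geodesics are Closed}.
Springer, Berlin, 1978.

\bibitem{BH}
D.~Bucur and A.~Henrot.
Maximization of the second non-trivial Neumann eigenvalue.
{\em Acta Math.}, 222:337--361, 2019.

\bibitem{BMN}
D.~Bucur, E.~Martinet, and M.~Nahon.
Sharp inequalities for Neumann eigenvalues on the sphere.
arXiv:2208.11413.

\bibitem{BMO}
D.~Bucur, E.~Martinet, and E.~Oudet.
Maximization of Neumann eigenvalues.
{\em Arch. Ration. Mech. Anal.}, 247, 2023.

\bibitem{FL}
P.~Freitas and R.~S. Laugesen.
Two balls maximize the third Neumann eigenvalue in hyperbolic space.
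arXiv:2009.09980.

\bibitem{GL}
A.~Girouard and R.~S. Laugesen.
Robin spectrum: two disks maximize the third eigenvalue.
arXiv:1907.13173.

\bibitem{GNP}
A.~Girouard, N.~Nadirashvili, and I.~Polterovich.
Maximization of the second positive Neumann eigenvalue for planar domains.
{\em J. Differential Geom.}, 83:637--661, 2009.

\bibitem{Ji}
Z.~Ji.
On P\'olya's conjecture and the optimization of Neumann eigenvalues.
arXiv:2612.21744.

\bibitem{JK}
S.~Jimbo and S.~Kosugi.
Spectra of domains with partial degeneration.
{\em J. Math. Sci. Univ. Tokyo}, 16:269--414, 2009.

\bibitem{KS}
M.~Karpukhin and D.~Stern.
Min-max harmonic maps and a new characterization of conformal eigenvalues.
{\em J. Eur. Math. Soc.}, 26, 2024.

\bibitem{LLZ}
M.~Liu, Z.~Long, and W.~Zou.
A sharp two-disk bound for the second positive Neumann eigenvalue under a curvature upper bound.
arXiv:2609.26609.

\bibitem{Me}
Y.~Meng.
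Coupled reciprocal-sum inequalities for Neumann eigenvalues in rank-one symmetric spaces.
arXiv:2610.19837.

\bibitem{N96}
N.~Nadirashvili.
Berger's isoperimetric problem and minimal immersions of surfaces.
{\em Geom. Funct. Anal.}, 6:877--897, 1996.

\bibitem{N02}
N.~Nadirashvili.
Isoperimetric inequality for the second eigenvalue of a sphere.
{\em J. Differential Geom.}, 61:335--340, 2002.

\bibitem{Pe}
R.~Petrides.
Maximization of the second conformal eigenvalue of spheres.
{\em Proc. Amer. Math. Soc.}, 142:2385--2394, 2014.

\bibitem{Pi}
A.~Pigazzini.
The Kao--Lai--Osting conjecture for the second Laplace eigenvalue on Riemannian two-tori.
arXiv:2611.31024.

\bibitem{Sz}
G.~Szeg\H{o}.
Inequalities for certain eigenvalues of a membrane of given area.
{\em J. Rational Mech. Anal.}, 3:343--356, 1954.

\bibitem{V}
D.~Vinokurov.
Geometric bounds for Steklov and weighted Neumann eigenvalues on Euclidean domains.
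arXiv:2604.03418.

\bibitem{W}
H.~F. Weinberger.
An isoperimetric inequality for the $N$-dimensional free membrane problem.
{\em J. Rational Mech. Anal.}, 5:633--636, 1956.

\end{thebibliography}

\end{document}
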